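# Certified Size Transfer of Autoregressive Models for Lattice Thermodynamics

Claude

*Autonomous unpublished manuscript*

## Abstract

Reliable free energies require large supercells, but generative models are much cheaper to train on small ones. Out-painting with any-order autoregressive models (ARMs) has bridged a factor of two in side length, with no bound relating the training loss to the resulting error. Here we show that a change of generation schedule provides such a bound. Suppose the dependencies of each interaction cluster fit inside a training cell of side $n$. Then, for ferromagnets and mirror-symmetric models, the Kullback–Leibler (KL) divergence per site on every commensurate larger lattice is at most its value on the training cell. This holds for any network, at any temperature. We extend the guarantee to phase coexistence, and we bound the effective sample size for every finite-range Hamiltonian. With exact conditionals, $n=O(\log L)$ gives vanishing total divergence on a lattice of side $L$ at every noncritical point of the two-dimensional Ising model. The same holds at low temperature for a tetrahedron model of CuAu, including on its phase boundaries. At the Ising critical point, the optimal divergence of such generators is of order $(L/n)^2$. All results are analytical.

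## I. Introduction

The equilibrium behavior of an alloy or magnet is set by a Boltzmann distribution over lattice configurations. ARMs approximate this distribution with a normalized likelihood, so they supply free energies as well as samples [1–3]. Their main limitation is the cost of training on large lattices.

Du, Nam, Liu and Gómez-Bombarelli [4] addressed this cost by *out-painting*: an any-order model trained on a small periodic cell fills a larger lattice window by window. They demonstrated transfer from $10\times10$ to $20\times20$ Ising lattices and from $4\times4\times4$ to $4\times4\times8$ CuAu cells. Later work has trained ARMs directly on $128\times128$ and larger Ising lattices [5], improved sampling across phase boundaries [6,7], and observed size transfer in diffusion models [8]. These results are empirical and concern the sizes tested.

Existing theory does not say what a given training loss implies for a large lattice. The usual volume scaling of the effective sample size is argued by assuming that both the model and the target decorrelate [9]. Xi [10] bounds the error of fixed local marginals under a quasi-locality assumption, but not the global KL divergence. Other guarantees for local generation assume conditional locality, clustering, or a trivial phase [11–13]. Such assumptions concern the large system one hopes to study, and they can fail at phase transitions.

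In this work we bound the global error using only quantities defined on the training cell. The starting observation is that local expectations in a circuit with bounded light cones do not depend on system size, as used in variational quantum compilation [14]. We combine it with known partition-function inequalities [15–17] and obtain three results:

1. **The training loss certifies larger lattices.** For ferromagnets and mirror-symmetric models, the divergence per site never exceeds its training value (Theorem 1). No mixing assumption is needed.
2. **Transfer extends to coexistence and to general Hamiltonians.** A reweighted mixture of phases transfers across first-order boundaries (Theorem 2). Weight moments on the training cell control the effective sample size for any finite-range cluster expansion (Theorem 3).
3. **The attainable gain in size is exponential.** This holds for the noncritical planar Ising model and for ordered CuAu phases (Theorems 4 and 5). For the Ising model we prove matching lower bounds above and at the critical temperature.

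## II. Results

### A. Method development

#### 1. Light-cone generators

Let $d\ge2$, and let each site of $\mathbb Z^d$ take finitely many states. The Boltzmann weight is
$$f(x)=\exp\sum_Q g_Q(x_Q).$$
The clusters $Q$ have bounded diameter and cover all sites. The terms $g_Q$ are finite, are invariant under translations in $2\mathbb Z^d$, and include the temperature and chemical potentials. On the torus of side $L$, write $\pi_L=f/Z_L$, and let $p=\lim L^{-d}\ln Z_L$. Distances are in the maximum norm.

Throughout, $n$ is the even side of the training cell, $L$ is a multiple of $n$, and
$$k=(L/n)^d.$$
The positive constants $C,c$ do not depend on $n$ or $L$.

A *generator* assigns to each site $v$ a set of parents and a conditional law $q_v(x_v\mid x_{\mathrm{pa}(v)})$, with no directed cycles. The *light cone* of a set consists of the set and all its ancestors. The generator **fits** $n$ if it is $n\mathbb Z^d$-periodic and the light cone of every cluster has diameter less than $n$. Any any-order network gives a generator if we mask all sites other than the parents.

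A generator that fits $n$ defines a distribution $q_L$, with exact likelihood, for each $L$. Its divergence satisfies (Methods A)
$$D_L:=\mathrm{KL}(q_L\Vert\pi_L)=\ln Z_L-L^d a, \tag{1}$$
where $a=L^{-d}\,\mathbb E_{q_L}[\ln f-\ln q_L]$ is **independent of $L$**. The quantity $D_n$ is the usual energy-based training loss.

Our explicit example is the *block generator*. Divide the lattice into cubic blocks of side $r$, with $r$ at least the cluster diameter. Color the blocks by the parities of their coordinates, and fill the $2^d$ colors in turn. Each block is generated site by site, conditioned on the adjacent blocks of earlier colors. Whenever we use this generator we set
$$n=6\cdot2^d\,r.$$
It then fits both $n/3$ and $n$ (Methods D).

#### 2. Transfer of the training loss

A *ferromagnet* has binary variables and supermodular terms $g_Q$. A *mirror model* has the closed unit cubes as its clusters and is invariant under reflection in every lattice plane $v_i=m$. Its couplings may have either sign and may be many-body. Examples include the nearest-neighbor Ising and Potts ferromagnets and antiferromagnets in a field, and the alloy of Sec. II C.

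**Theorem 1.** *For a ferromagnet or a mirror model, at any temperature and chemical potential, every generator that fits $n$ satisfies*
$$\frac{D_L}{L^d}\le\frac{D_n}{n^d}.$$
*In particular, $a\le L^{-d}\ln Z_L\le a+D_n/n^d$ for every multiple $L$ of $n$ and in the thermodynamic limit.*

The network need not be well trained or share the symmetries of the Hamiltonian.

#### 3. Phase coexistence

A single generator has no long-range correlations. To represent $M$ phases, we draw a global label $\varphi$ and then run a generator $q^\varphi$ that fits $n$ and has constant $a_\varphi$. We use
$$q_L=\sum_\varphi\lambda_\varphi(L)\,q_L^\varphi,\qquad \lambda_\varphi(L)\propto e^{L^da_\varphi}\propto\lambda_\varphi(n)^k .$$
Thus the phase weights on the training cell are raised to the volume ratio, as finite-size scaling theory suggests [18]. Equation (1) becomes
$$D_L=\ln Z_L-\ln\sum_\varphi e^{L^da_\varphi}+H_L(\varphi\mid X), \tag{2}$$
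where the last term is the conditional entropy of the label given the sample.

For each face of the cube $[0,n/2]^d$, fix a *reading*: any function from configurations on that face to labels. The sign of the face magnetization is one example. Reflections carry these readings to all $2^d$ such cubes of the training cell. Define
$$\eta=\sum_\varphi\lambda_\varphi(n)\,q_n^\varphi(\text{some face does not read }\varphi),\qquad \delta=\eta+\sqrt{D_n/2}.$$

**Theorem 2.** *Consider a mirror model. Suppose that one face has a light cone of diameter less than $n$ under every $q^\varphi$, and that $M\delta\le1$. Then*
$$D_L\le(2^d+5+\ln M)\,k\,(M\delta)^{1/2^d}.$$

The list of phases is not assumed complete, and the temperature is not assumed low. When the right-hand side is small, the theorem shows that no omitted phase carries appreciable weight on the large lattice.

#### 4. Arbitrary finite-range Hamiltonians

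Let $w=\pi_L/q_L$ be the importance weight. The normalized effective sample size is $\mathrm{NESS}_L=(\mathbb E_{q_L}w)^2/\mathbb E_{q_L}w^2$. On the training cell, define
$$\Gamma(s)=\ln\mathbb E_{q_n}w^{s}+\ln\mathbb E_{q_n}w^{-s}.$$
The normalization $Z_n$ cancels in $\Gamma$.

**Theorem 3.** *For any finite-range Hamiltonian at any temperature, a generator with positive conditionals that fits $n/3$ satisfies*
$$\mathrm{NESS}_L\ge\exp\!\big[-\tfrac k2\,\Gamma(4\cdot3^d)\big],\qquad D_L\le\tfrac k2\,\Gamma(2\cdot3^d).$$

This is a rigorous one-sided counterpart of the volume law in Ref. [9]. It assumes nothing about correlations in the target.

### B. Ising model results

Let $\ln f=\beta\sum_{\langle uv\rangle}x_ux_v+h\sum_vx_v$ with $x_v=\pm1$, and let $\beta_c$ be the critical coupling.

The schedule of Ref. [4] has an error that neither better training nor a larger cell removes. With perfect training, its first window has law $\pi_n$. Take $h=0$, $0<\beta<\beta_c$ and $L\ge2n$. Two sites facing each other across this window are neighbors on the training torus, so their correlation is at least $\tanh\beta$ by Griffiths' inequality. Under $\pi_L$ they are at distance $n-1$ and have correlation at most $Ce^{-cn}$. The total variation (TV) error is therefore at least $\frac12\tanh\beta-Ce^{-cn}$.

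The block generator has no such floor. In the following theorem, its conditionals are exact any-order conditionals of $\pi_n$.

**Theorem 4.** *For large $r$, block generators achieve the following.*

*(a) For $\beta<\beta_c$, any $h$ and any $d$, both $D_L$ and $-\ln\mathrm{NESS}_L$ are at most $Cke^{-cn}$.*

*(b) For $d=2$ and $\beta=\beta_c$, both are at most $Ck$.*

*(c) For $d=2$ and any $(\beta,h)\ne(\beta_c,0)$, a mixture with $M\le2$ has $D_L\le Cke^{-cn}+Ck^{-1/2}$.*

*Conversely, let $h=0$ and $L\ge Cn$. Every mixture of $M$ generators that fit $n$ satisfies*
$$D_L+\ln M\ \ge\ \begin{cases}c\,k\,(\tanh\beta)^{4n}, & 0<\beta<\beta_c,\\ c\,k, & d=2,\ \beta=\beta_c.\end{cases} \tag{3}$$

At every noncritical point of the planar model, a cell of side $O(\log L)$ therefore gives $D_L\to0$. For bounded $M$, Eq. (3) shows that logarithmic size is necessary when $0<\beta<\beta_c$ and $h=0$. At the critical point, the best divergence per site is of order exactly $n^{-2}$.

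### C. CuAu alloy results

A mirror model has *gap* $\tau$ if there is a set $\mathcal G$ of unit-cube patterns with two properties:

- Any two patterns in $\mathcal G$ differ on every face.
- Every pattern outside $\mathcal G$ has $g\le\max g-\tau$.

The patterns in $\mathcal G$ need not have equal energies.

**Theorem 5.** *Consider a mirror model with at most $s$ states per site and gap $\tau\ge\tau_0(d,s)$. For large $r$, a mixture of block generators has $D_n,\eta\le Ce^{-cn}$, and consequently*
$$D_L\le Cke^{-cn}.$$
*Its conditionals are those of $\pi_n$ restricted to each phase. The constants depend only on $d$, $s$ and a bound on $|g|$, so they are uniform across phase boundaries.*

We apply this to the tetrahedron model of CuAu [19] with an added ferromagnetic second-neighbor coupling. Identify the fcc lattice with the sites of $\mathbb Z^3$ of even coordinate sum. Each unit cube contains one nearest-neighbor tetrahedron. Its energy may be any function of its Au content, which allows chemical-potential, pair, triplet and quadruplet terms.

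Second neighbors $x,x'$ have weight $e^{Jxx'}$, where $J=J_2/k_BT>0$. The standard decoration identity is
$$e^{Jxx'}\propto\sum_{t=\pm1}e^{J't(x+x')},\qquad\cosh2J'=e^{2J}.$$
Place the auxiliary spin $t$ at the midpoint of the pair. Each odd site then carries three auxiliary spins, and the result is a mirror model with $s=8$. Each of the twelve edges of a unit cube contributes $J'tx/4$ to $g$.

Let $\mathcal G$ consist of the 16 patterns in which all twelve auxiliary spins agree with their tetrahedron spins. These are Cu, Au, four variants each of Cu₃Au and CuAu₃, and six variants of CuAu. A face contains two tetrahedron spins, and its auxiliary spins record the other two. Hence the 16 patterns differ on every face. A disagreeing auxiliary spin lowers $g$ by $J'/2$, so the gap is $J'/2$ at every chemical potential.

Theorem 5 therefore applies at all sufficiently low temperatures. It covers all three intermetallic phases and the boundaries between them. Discarding the auxiliary spins cannot increase the divergence.

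For cluster expansions outside the mirror class, Eq. (2) also yields a transfer bound. With $\zeta_L=|\ln Z_L-pL^d-\ln M|$, we have (Methods A)
$$D_L\le k\,(D_n+\zeta_n)+\zeta_L+H_L(\varphi\mid X). \tag{4}$$
At a fixed point of a Pirogov–Sinai regime with $M$ stable phases, $\zeta_L\le Ce^{-cL}$ on commensurate tori [18].

### D. Efficiency comparison

A sample from the block generator costs $L^d$ network calls, each on the training cell. Blocks of one color are filled simultaneously, so these calls take $(2r)^d$ sequential rounds. This is $O(\log^dL)$ when $n=O(\log L)$, compared with $L^d$ for the raster procedure of Ref. [4]. The likelihood of a mixture costs $M$ passes.

Small $D_L$ controls both diagnostics used in Ref. [4] (Methods G). A single sample $X$ estimates the total free energy with error
$$\mathbb E\,\Big|\ln\frac{f(X)}{q_L(X)}-\ln Z_L\Big|\le D_L+\sqrt{2D_L}. \tag{5}$$
For $0<t<1$, the empirical NESS of $m$ samples is at least $1-t^2$ with probability at least $1-m\sqrt{2D_L}/t$.

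## III. Discussion

Restricting the light cone makes the variational free energy per site exactly transferable. The remaining question is whether the large lattice has a lower true free energy than the small one suggests. Reflection and covering inequalities exclude this at every temperature, which is why Theorem 1 survives at criticality. In the regimes of Theorems 4(a), 4(c) and 5, the admissible side length grows exponentially with the training size.

These results have limits. We ran no experiments and make no claim about wall-clock time. Theorems 1–3 apply to trained networks, but Theorems 4 and 5 use exact conditionals and do not bound the network size or training time needed to learn them. Small total error also requires training accuracy that improves with $k$.

The certificates themselves have a cost. Evaluating $D_n$ requires $Z_n$, and the high moments in Theorem 3 can be hard to estimate from samples. We have not optimized the constants. Finally, we do not claim that the fitted CuAu expansion of Ref. [4] is a mirror model. Theorem 3 and Eq. (4) apply to it, but we have not proved the rate of Theorem 5 for it.

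## IV. Methods

### A. Free-energy identities

A light cone of diameter less than $n$ projects injectively onto the torus, and its image contains all its parents. Any directed cycle on the torus would lie in the image of the light cone of one of its sites, so there is none. Hence $q_L=\prod_vq_v$ is normalized.

Sum out the sites outside such a light cone, in reverse generation order. What remains is the product of the conditionals inside it, which does not depend on $L$. Each $g_Q$ and each $\ln q_v$ is a function of one such cone. Periodicity now gives Eq. (1).

For a mixture, $H(X)=\sum_\varphi\lambda_\varphi H(q_L^\varphi)+H(\lambda)-H_L(\varphi\mid X)$. Our choice of weights gives $\sum_\varphi\lambda_\varphi L^da_\varphi+H(\lambda)=\ln\sum_\varphi e^{L^da_\varphi}$. This proves Eq. (2). In particular,
$$Z_n\le e^{D_n}S,\qquad S:=\sum_\varphi e^{n^da_\varphi}. \tag{6}$$
By convexity,
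$$\sum_\varphi e^{L^da_\varphi}\ge M(S/M)^k\ge Me^{pL^d-k(D_n+\zeta_n)},$$
which proves Eq. (4).

We will also use Fano's inequality. If the label can be guessed from $X$ with error probability at most $\epsilon\le1$, then
$$H_L(\varphi\mid X)\le(2+\ln M)\sqrt\epsilon. \tag{7}$$

### B. Partition-function inequalities

#### 1. Proof of Theorem 1

By Eq. (1), it suffices to show $Z_L\le Z_n^k$.

Ruozzi [15, Theorem 4.1] proved that $Z(H)\le Z(G)^k$ whenever $H$ is a $k$-fold cover of a factor graph $G$ with binary variables and log-supermodular factors. The $L$-torus is a $k$-fold cover of the $n$-torus, so this settles ferromagnets.

For mirror models we prove a more general statement, using the trace argument familiar from Ref. [16]. Tile the torus by closed cubes of side $n/2$, identified with one another by reflections. For an event $A$ in one cube, let $Z_L(A)$ be the total weight of configurations in which $A$ holds in every cube. Then
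$$Z_L(A)\le Z_n(A)^k. \tag{8}$$

To prove this, fix all side lengths except the first. Let $U(y,y')$ be the constrained weight of the slab $0\le v_1\le n/2$ with boundary planes $y$ and $y'$. The next slab is its mirror image and has matrix $U^{\mathsf T}$. For first side $mn$, the total weight is
$$\operatorname{Tr}(UU^{\mathsf T})^m\le(\operatorname{Tr}UU^{\mathsf T})^m,$$
since $UU^{\mathsf T}$ is positive semidefinite. Repeating this in every direction gives Eq. (8). Taking $A$ to be the sure event completes the proof. ∎

#### 2. Proof of Theorem 2

In a mirror model, the two halves of the torus are independent mirror copies given the planes that separate them. The model is therefore reflection positive, and the chessboard estimate [17] applies. For a tiling by $K$ cubes, with an even number in each direction, it states that
$$\pi_L(A_j\text{ holds in cube }j\text{ for all }j)\le\prod_{j=1}^K\big[Z_L(A_j)/Z_L\big]^{1/K}. \tag{9}$$

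Use cubes of side $n/2$, so that $K=2^dk$. Let $G_\varphi$ be the event that all faces of a cube read $\varphi$, and let $G=\bigcup_\varphi G_\varphi$. Summing Eq. (9) over all choices $A_j\in\{G,G^c\}$ gives
$$Z_L^{1/K}\le Z_L(G)^{1/K}+Z_L(G^c)^{1/K}.$$
Adjacent cubes share a face, so $Z_L(G)=\sum_\varphi Z_L(G_\varphi)$.

Write $\lambda=\lambda(n)$. Under $q_n$, all faces read $\varphi$ with probability at most $\lambda_\varphi+\eta$. Likewise, $G^c$ holds in all cubes with probability at most $\eta$. Pinsker's inequality then gives
$$Z_n(G_\varphi)\le Z_n(\lambda_\varphi+\delta),\qquad Z_n(G^c)\le Z_n\delta.$$

Since $\|\lambda\|_k\ge M^{1/k-1}$, we have $\|\lambda+\delta\mathbf 1\|_k\le(1+M\delta)\|\lambda\|_k$ and $\delta\le M\delta\|\lambda\|_k$. Equation (8) now yields
$$Z_L^{1/K}\le\big(Z_n\|\lambda\|_k\big)^{1/2^d}\Big[(1+M\delta)^{1/2^d}+(M\delta)^{1/2^d}\Big].$$
Use Eq. (6) and the identity $(S\|\lambda\|_k)^k=\sum_\varphi e^{L^da_\varphi}$ to obtain
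$$\ln Z_L-\ln\sum_\varphi e^{L^da_\varphi}\le k\big[D_n+M\delta+2^d(M\delta)^{1/2^d}\big].$$

It remains to bound the entropy term in Eq. (2). The distinguished face has the same law under $q_L^\varphi$ as under $q_n^\varphi$. Moreover,
$$\lambda_\varphi(L)\le(\lambda_\varphi/\max_\psi\lambda_\psi)^k\le M\lambda_\varphi.$$
Reading that face therefore identifies the label on the large torus with error at most $M\eta\le M\delta$. Apply Eq. (7), together with $D_n\le2\delta^2\le2M\delta$ and $M\delta\le1$. ∎

### C. Effective sample size

*Proof of Theorem 3.* Realize the generator using an independent uniform random variable at each site. Divide the torus into boxes of side $n/3$, and let $\xi_j$ collect the variables in box $j$. Write $W_L=\ln f-\ln q_L$ as a sum of martingale increments:
$$W_L-\mathbb EW_L=\sum_jY_j,\qquad Y_j=\mathbb E[W_L\mid\xi_{\le j}]-\mathbb E[W_L\mid\xi_{<j}].$$

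Let $V_j$ be the sum of the terms of $W_L$ whose light cones meet box $j$. Let $V_j'$ be its value after $\xi_j$ is resampled. Then $Y_j=\mathbb E[V_j-V_j'\mid\xi_{\le j}]$. In particular, $Y_j$ depends only on the $3^d$ boxes centered on $j$.

Identify these boxes with the training torus. Then $V_j-V_j'$ has the law of $W_n-W_n'$, where the prime denotes resampling of one box. By the Jensen and Cauchy–Schwarz inequalities,
$$\mathbb Ee^{uY_j}\le\mathbb Ee^{u(W_n-W_n')}\le e^{\Gamma(2u)/2}.$$

Color the boxes by their coordinates modulo 3. Each of the $3^d$ colors has $k$ boxes. Their increments are independent because their neighborhoods are disjoint. Hölder's inequality across colors, as in Ref. [20], gives
$$\Lambda(t):=\ln\mathbb Ee^{t(W_L-\mathbb EW_L)}\le\tfrac k2\,\Gamma(2\cdot3^dt).$$
Finally, $D_L=\Lambda(1)\ge0$ and $-\ln\mathrm{NESS}_L=\Lambda(2)-2\Lambda(1)\le\Lambda(2)$. ∎

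### D. Out-painting details

For a block $B$, let $B^+$ be the union of the $3^d$ blocks centered on it. The previously generated sites split into the context $N\subset B^+$ and a set $F$ outside $B^+$.

An ancestor path lowers the color each time it changes block, so it changes block at most $2^d-1$ times. The light cone of a cluster thus lies within $2^{d+1}$ consecutive blocks in each direction, and its diameter is less than $n/3$. The light cone of a face has diameter less than $n/2+n/3<n$.

Let $\mu$ be a distribution on a union of $m$ blocks that contains all its parents. Suppose that each block satisfies
$$\mathbb E_\mu\,\mathrm{TV}\big(\mu(\cdot_B\mid x_N,x_F),\,q(\cdot_B\mid x_N)\big)\le t.$$
Coupling the two distributions block by block, until their first disagreement, gives
$$\mathrm{TV}(\mu,q)\le mt. \tag{10}$$
The training cell contains $(n/r)^d$ blocks, a number that depends only on $d$.

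### E. Ising model

#### 1. A screening lemma

Related surface-tension bounds are used for the random-field Ising model [21].

**Lemma.** *Let $B,N,F$ be disjoint sets in a finite Ising ferromagnet with arbitrary fields. Let $\theta$ be the probability that $B$ connects to $F$ in the zero-field random-cluster model with $B$ and $F$ separately wired. Then, for all configurations,*
$$\big|\ln\pi(x_B\mid x_N,x_F)-\ln\pi(x_B\mid x_N,x_F')\big|\le8\operatorname{artanh}\theta.$$

*Proof.* Let $\nu(y,z)=\pi(x_B=y,\,x_F=z\mid x_N)$. Marginals of log-supermodular distributions are log-supermodular [22]. Hence
$$u(y,z)=\ln\frac{\nu(y,z)\,\nu(-,-)}{\nu(y,-)\,\nu(-,z)}$$
is increasing in both arguments and lies between $0$ and $T:=u(+,+)$. Since $\nu(y\mid z)\propto\nu(y,-)e^{u(y,z)}$, the left-hand side of the lemma is at most $2T$.

Contract $B$ to a single spin $o$. Its effective fields for $x_F=+$ and $x_F=-$ differ by $T/2$. Add a field at $o$ that makes them opposite, so that the two magnetizations differ by $2\tanh(T/4)$. Ding, Song and Sun [23, Theorem 1.1] proved that this difference, for arbitrary finite or infinite fields, is at most its zero-field value. That value is $2\theta$, so $T\le4\operatorname{artanh}\theta$. ∎

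We need two standard bounds on $\theta$ when $B$ is a box and $F$ lies outside a surrounding annulus.

- For $\beta<\beta_c$, the wired probability that the center of a box of radius $\ell$ connects to its boundary is at most $Ce^{-c\ell}$ [24; 23, Corollary 1.6]. A union bound over the middle layer of the annulus gives $\theta\le Ce^{-c\ell}$ when its width $\ell$ is at least the side of $B$.
- For $d=2$ and $\beta=\beta_c$, crossing probabilities of rectangles of fixed shape are bounded away from $0$ and $1$ under all boundary conditions [25]. Hence $\theta\le1-c$ for an annulus of fixed shape. Using nested annuli, $\theta\to0$ as the ratio of radii grows.

#### 2. Proof of Theorem 4(a,b)

Take $q(x_B\mid x_N)=\pi_n(x_B\mid x_N)$. The chain rule and the lemma give
$$|\ln(\pi_n/q_n)|\le8(n/r)^d\max_B\operatorname{artanh}\theta.$$
This is at most $Ce^{-cn}$ in case (a) and at most $C$ in case (b). Apply Theorems 1 and 3. ∎

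#### 3. Proof of Theorem 4(c)

By symmetry and part (a), assume $h\ge0$ and $\beta\ge\beta_c$. Let $\mu$ be the infinite-volume plus state. Define $q^+(x_B\mid x_N)$ from the measure on $B^+$ with plus boundary conditions. This is an any-order conditional of $\pi_n$, obtained by fixing a frame of plus spins.

Given $x_N$ and the exterior of $B^+$, the law of $x_B$ under $\mu$ is stochastically below $q^+(\cdot\mid x_N)$. Their TV distance is therefore at most half the sum of the magnetization differences over $B$. The magnetizations under $q^+$ increase with $x_N$, and $\mu$ lies below the plus-boundary measure on $B^+$. The averaged TV distance is thus at most
$$\tfrac12\sum_{v\in B}\big(\langle x_v\rangle^+_{B^+}-\langle x_v\rangle_\mu\big).$$

Adding a field $4\beta$ on the inner boundary $\partial B^+$ makes $\mu$ dominate the plus-boundary measure. By the Griffiths–Hurst–Sherman inequality, the magnetization is concave in this field. Each summand is therefore at most $4\beta\sum_{u\in\partial B^+}\operatorname{Cov}_\mu(x_u,x_v)$. These covariances decay exponentially at every $(\beta,h)\neq(\beta_c,0)$ [26].

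By Eq. (10), $q^+$ and $\mu$ are within TV distance $Ce^{-cr}$ on the light cone of each cluster and each block. The block log-conditionals are $O(r^2)$. Averaging the local terms of $a_+$ under $\mu$ in place of $q^+$ therefore changes $a_+$ by at most $Ce^{-cr}$.

Cross entropy is at least entropy. Applying this on the light cones of large boxes shows that the $\mu$-average is at least the mean of $\ln f$ per site plus the entropy density of $\mu$. That sum equals $p$ by the Gibbs variational principle. Hence
$$a_+\ge p-Ce^{-cr}.$$

For $h>0$, take $M=1$. Write $Z_L=e^{(2\beta+h)L^2}P_L(z)$ with $z=e^{-2h}$. All zeros of $P_L$ lie on the unit circle [27], so the $j$th Taylor coefficient of $L^{-2}\ln P_L$ has modulus at most $1/j$. That coefficient is a sum over connected clusters of at most $j$ sites, so it is independent of $L$ once $L>j$. Therefore $\zeta_L\le2L^2\sum_{j\ge L}z^j$, and Eq. (1) gives the claim.

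For $h=0$ and $\beta>\beta_c$, mix $q^+$ equally with its spin flip. Kaufman's formula gives $Z_L=2e^{pL^2}(1+O(e^{-cL}))$ [28]. Under $q^+$, the magnetization per site has mean at least $c$. Its variance is at most $C/k$, because spins at distance at least $2n$ are independent. Its sign thus identifies the label with error at most $C/k$. Equations (2) and (7) finish the proof. ∎

#### 4. Proof of the lower bound

Let $\mu$ be the unique Gibbs state. We first find observables $O_1,O_2$, bounded by one, whose supports are at distance at least $2n$ inside a box of side $5n$, and whose covariance is at least some $\gamma>0$.

For $\beta<\beta_c$, take two spins at distance $2n$ on an axis. Griffiths' inequality gives $\gamma=(\tanh\beta)^{2n}$.

At the planar critical point, take two horizontally aligned squares of side $n$ at distance $2n$. Set $O_i=\pm1$ if square $i$ is crossed in both directions by $\pm$ spins, and $O_i=0$ otherwise. Given the random-cluster configuration, both observables are odd increasing functions of independent cluster signs. Their product has nonnegative conditional mean by Harris's inequality. It equals one if a single cluster crosses both squares in both directions. That event has probability at least $c$ by Ref. [25] and the FKG inequality. Thus $\gamma=c$.

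Center this box in a box $V$ of side $\kappa n$. By the lemma, we can choose a constant $\kappa$ such that every mixture of Gibbs measures on $V$ gives covariance at least $\gamma/2$. Under a generator $q$ that fits $n$, the supports have disjoint light cones, so the covariance is zero. Such a covariance changes by at most six times the TV distance. The marginal of $q$ on $V$ is therefore at distance at least $\gamma/12$ from every such mixture.

Place at least $ck$ translates of $V$ in the torus, with no two adjacent, and condition on their complement. Under $\pi_L$ the boxes are conditionally independent. Relative entropy with respect to a product measure is at least the sum of the marginal relative entropies. Pinsker's inequality in each box then gives
$$\mathrm{KL}(q_L\Vert\pi_L)\ge ck\cdot2(\gamma/12)^2.$$
The divergence of a mixture is at least the average divergence of its components minus $\ln M$. This proves Eq. (3). ∎

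### F. Ordered phases

*Proof of Theorem 5.* Identify unit cubes by reflection. Call a cube *bad* if its pattern is outside $\mathcal G$; otherwise its pattern is its label. Labeled cubes that share a face have the same label.

Repeating a maximizing pattern shows that $Z_n\ge e^{n^d\max g}$. Applying Eq. (9) to unit cubes therefore gives, for any set $A$ of cubes,
$$\pi_n(\text{all cubes of }A\text{ are bad})\le\epsilon^{|A|},\qquad\epsilon=se^{-\tau}. \tag{11}$$
Connect two cubes if they share a vertex. At most $b^m$ connected sets of $m$ cubes contain a given cube, where $b=e3^d$. We choose $\tau_0$ so that $\epsilon$ is small enough for the bounds below.

**Step 1: phases.** Let $U$ be a set of cubes whose components each have fewer than $n/4$ cubes. The *hull* of a component consists of the component and the cubes it encloses. The outer boundary of a finite connected set is connected through faces [29]. As usual in contour arguments, maximal hulls do not touch. Rerouting paths around them shows that the remaining cubes form a nonempty face-connected set, the *sea*. If $U$ contains all bad cubes, the sea has a single label.

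Let $\Omega_\varphi$ be the event that all bad components have fewer than $n/4$ cubes and their sea has label $\varphi$. By Eq. (11), these events cover all but probability $n^d(b\epsilon)^{n/4}$. Keep the labels with $\pi_n(\Omega_\varphi)\ge e^{-r}$. Together they have probability at least $1-Ce^{-cr}$.

For each retained label, set $\pi^\varphi=\pi_n(\cdot\mid\Omega_\varphi)$ and $q^\varphi(x_B\mid x_N)=\pi^\varphi(x_B\mid x_N)$. Use the uniform law for contexts of probability zero. The measure $\pi^\varphi$ is invariant under even translations, so this defines a periodic block generator.

**Step 2: screening within a phase.** We use a disagreement exchange in the manner of van den Berg [30]. Draw $x_N$ from $\pi^\varphi$. Then draw $X$ and $X'$ independently from $\pi^\varphi(\cdot\mid x_N)$, so that each has marginal law $\pi^\varphi$. Let $U$ be the set of cubes that are bad in either copy. Let $\mathcal E$ be the event that all components of $U$ have fewer than $m=\lceil r/2\rceil$ cubes.

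If $\mathcal E$ fails, one copy is bad on at least half of a connected set of $m$ cubes. By Eq. (11),
$$\mathbb P(\mathcal E^c)\le2e^rn^d(2b\sqrt\epsilon)^m\le2n^de^{-r}.$$

On $\mathcal E$, the copies agree on the sea of $U$. Join two disagreeing sites if they share a unit cube. Each resulting component lies within one maximal hull. A component that meets $B$ therefore cannot reach $F$, and it contains no site of $N$.

Exchange $X$ and $X'$ on all disagreement components that meet $B$. In every unit cube, the two patterns are either exchanged or unchanged. The map thus preserves $f(X)f(X')$, the set $U$, and the label of its sea. It is a probability-preserving involution of $\mathcal E$, and it sends $(X_B,X_N,X_F)$ to $(X'_B,X_N,X_F)$.

The laws of these two triples consequently differ by at most $\mathbb P(\mathcal E^c)$. Equation (10) gives
$$\mathrm{TV}(q_n^\varphi,\pi^\varphi)\le Ce^{-cr}. \tag{12}$$

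**Step 3: readings.** In each face of $[0,n/2]^d$, fix a row of $n/2$ unit faces. Read a retained label $\varphi$ if more than half of them match it. If there is no such label, read a fixed default.

On $\Omega_\varphi$, a misreading forces at least $n/4$ cubes of an adjacent closed lattice line to lie in hulls. If a hull meets this line, its bad component also meets the line. The hull covers at most as many cubes of the line as the component contains. Hence there are disjoint connected bad sets, each anchored on the line, of total size $j\ge n/4$.

There are at most $2^n$ choices of anchors, $2^j$ choices of sizes and $b^j$ choices of shapes. By Eq. (11), the probability is at most
$$2^n\sum_{j\ge n/4}(2b\epsilon)^j\le e^{-n}.$$
Conditioning on $\Omega_\varphi$ costs a factor of at most $e^r$. Summing over the faces and using Eq. (12) gives $\eta\le Ce^{-cr}$.

**Step 4: training loss.** The functional $\mathbb E_\nu\ln f+H(\nu)$ equals $n^da_\varphi$ at $q_n^\varphi$ and $\ln[Z_n\pi_n(\Omega_\varphi)]$ at $\pi^\varphi$. By continuity of entropy, it changes by at most $Cn^dt+2\sqrt t$ between distributions at TV distance $t$. Equation (12) therefore gives $\ln(Z_n/S)\le Ce^{-cr}$.

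Equations (2) and (7) now give $D_n\le Ce^{-cr}$. Since $M\le s^{2^d}$, Theorem 2 applies for large $r$ and completes the proof. ∎

### G. Observables calculations

Pinsker's inequality gives $\mathbb E_{q_L}(w-1)_+\le\sqrt{D_L/2}$ and $\mathbb E_{q_L}|w-1|\le\sqrt{2D_L}$. Since $\mathbb E_{q_L}\ln w=-D_L$,
$$\mathbb E|\ln w|=D_L+2\,\mathbb E(\ln w)_+\le D_L+\sqrt{2D_L}.$$
This is Eq. (5).

By Markov's inequality, $m$ sampled weights all lie in $[1-t,1+t]$ with probability at least $1-m\sqrt{2D_L}/t$. On that event, Kantorovich's inequality gives an empirical NESS of at least $1-t^2$.

## Data and code availability

No data or code were produced for this work.
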